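\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{org}{Organization}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Explicit bounds on extremal subsets]{Explicit bounds on the numbers and volumes of extremal subsets in Alexandrov spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C20, 53C23}
\keywords{Alexandrov spaces, extremal subsets, volume, collapse, packing numbers}

\begin{abstract}
Fujioka proved by a compactness argument that the number and the volumes of the extremal subsets of an Alexandrov space are bounded in terms of its dimension $n$, a lower curvature bound, and its diameter.
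We prove explicit bounds of order $\exp(O(n\log n))$ for the number of primitive extremal subsets and for their volumes.
In particular, a space of nonnegative curvature has at most $n^{Cn}$ primitive extremal subsets, where $C$ is an absolute constant.
The cube has $3^n$, so the exponent is optimal up to a factor $O(\log n)$.
The proofs rest on a product inequality for packing numbers at different scales.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}
Perelman and Petrunin \cite{PP} showed that an Alexandrov space is stratified by its primitive extremal subsets, much as a cube is stratified by its faces.
Every extremal subset is a union of primitive ones (see \S\ref{sec:pre} for the definitions).
Fujioka \cite[1.1]{F1} proved that the number, the Betti numbers, and the volumes of extremal subsets are at most a constant $C(n,\kappa,D)$ in any space of dimension $n$, curvature $\ge\kappa$, and diameter $\le D$.
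His proof is by contradiction and gives no estimate of the constant.

We give explicit bounds for the number and the volumes.
Let $\vol_m$ denote the $m$-dimensional Hausdorff measure.

\begin{thm}\label{thm:main}
There is an absolute constant $C$ with the following property.
Let $M$ be an Alexandrov space of dimension $n\ge2$ and curvature $\ge\kappa$, where $\kappa\le0$.
Let $p\in M$ and $D>0$.
\begin{enumerate}
\item At most $n^{Cn}e^{(n-1)\sqrt{-\kappa}D}$ primitive extremal subsets meet $B(p,D)$.
\item Every $m$-dimensional extremal subset $E$ of $M$ satisfies
\[\vol_m(E\cap B(p,D))\le n^{Cn}e^{(n-1)\sqrt{-\kappa}D}D^m.\]
\end{enumerate}
\end{thm}

The space may be noncompact, may have boundary, and may be arbitrarily collapsed.

\subsection{Related results}
The finiteness of the number of extremal subsets in a compact space is due to Perelman--Petrunin \cite[3.6]{PP}.
As reported in \cite{F1}, a uniform bound on this number was also known to Petrunin.
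The uniform volume bound follows as well from the estimates of Li--Naber \cite{LN} on singular sets, where the dependence on $n$ is not estimated.

Sharp bounds are known at the two ends of the range of dimensions.
\begin{itemize}
\item A compact $n$-dimensional space of nonnegative curvature has at most $2^n$ extremal points (Perelman \cite[4.3]{Per}; see also \cite[9.9]{KLP}).
Lebedeva \cite{L} described the case of equality.
\item Such a space has at most $2n$ boundary strata (see W\"orner \cite[1.8]{W}).
\item The optimal bounds on the volume of the boundary are due to Petrunin \cite[3.3.5]{Pet} and Deng--Kapovitch \cite{DK}.
\end{itemize}
We know of no published explicit bound covering extremal subsets of all dimensions.

\subsection{Main tools}
Suppose that we count extremal subsets by repeatedly passing to a small ball that meets many of them.
There are two obstacles.
First, in a box with sides $1,\varepsilon,\dots,\varepsilon^{n-1}$, the faces separate at $n$ different scales.
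Second, near a vertex of a cube they do not separate at any scale, which suggests passing to the space of directions up to $n$ times.
In either situation, a loss exponential in $n$ at each step would already cost $\exp(cn^2)$.

To deal with the first obstacle, we follow the packing number of the current ball at a relative resolution polynomially small in $n$.
This number never exceeds $n^{O(n)}$.
We show that if $K$ separated points are almost equidistant from most points of a packing at a much larger scale, then the packing number grows by a factor $K/4$ between the two scales (Proposition \ref{prop:prod}).
Thus the losses at all scales can be estimated together.

For Theorem \ref{thm:main}(1), the centers of the balls are chosen by minimizing a perturbed average of squared distance functions.
This yields the required equidistance.
It also keeps the centers off the intersections of different strata, which removes the second obstacle.
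For Theorem \ref{thm:main}(2), we obtain the equidistance by slicing $E$ with at most $m$ distance functions.
Their gradient flows map $E$ onto itself, and this forces them to be almost linear on most of $E$.

Several ingredients come from earlier work.
Contracting a space toward different points to obtain disjoint copies is the method of Danzer--Grünbaum \cite{DG} and Perelman \cite{Per}.
Li--Naber \cite{LN} used packing numbers as a monotone quantity, and bounded singular sets by counting points in the fibers of splitting maps.
Averaged distance functions, and the increase of dimension under rescaling, are the basis of Yamaguchi's essential coverings \cite{Y} and of \cite{F1}.
Our perturbation is of the type introduced by Ekeland \cite{E}.

\subsection{Remarks and corollaries}
For $\kappa=0$, Theorem \ref{thm:main} gives the following.

\begin{cor}\label{cor:nonneg}
An Alexandrov space of nonnegative curvature and dimension $n\ge2$ has at most $n^{Cn}$ primitive extremal subsets, and hence at most $2^{n^{Cn}}$ extremal subsets.
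An $m$-dimensional extremal subset has volume at most $n^{Cn}r^m$ in every ball of radius $r$.
\end{cor}

The next bound does not involve the dimension of the manifold.
It applies, for example, to all orthogonal representations.

\begin{cor}\label{cor:orbit}
Let a compact Lie group act isometrically on a complete connected Riemannian manifold of nonnegative sectional curvature, with orbit space of dimension $n\ge2$.
Then there are at most $n^{Cn}$ orbit types.
\end{cor}

The $n$-cube has $3^n$ primitive extremal subsets and at least $2^{3^n/(n+1)}$ extremal subsets.
The space $[0,\varepsilon]^{n-m}\times\mathbb R^m$ contains an extremal subset made of $2^{n-m}$ nearby copies of $\mathbb R^m$.
Hence $n^{Cn}$ cannot be replaced by $e^{o(n)}$ in either part of Theorem \ref{thm:main}.
Regular right-angled hyperbolic polygons show that the exponential rate in $D$ is optimal for $n=2$.

We have not been able to decide whether $n^{Cn}$ can be replaced by $C^n$, or whether $3^n$ is the sharp bound in Corollary \ref{cor:nonneg}.
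Betti numbers are not treated here.

\begin{org}
\S\ref{sec:pre} collects the facts that we use, and \S\ref{sec:pack} proves the product inequality.
Theorem \ref{thm:main}(1) and Corollary \ref{cor:orbit} are proved in \S\ref{sec:num}, and Theorem \ref{thm:main}(2) in \S\ref{sec:vol}.
\end{org}

\section{Preliminaries}\label{sec:pre}

It suffices to prove Theorem \ref{thm:main} for $\kappa=-1$; the other cases follow by rescaling and by letting $\kappa\to0$.
Thus $M$ will be an Alexandrov space of curvature $\ge-1$ and dimension $n\ge2$.

Throughout the paper,
\[Q:=Q_0n^2,\]
where $Q_0$ is a sufficiently large absolute integer.
From now on $C$ denotes various absolute constants, all independent of $Q_0$.
For each of the finitely many that occur, we may assume $Cn\log Q<Q$.
Once $Q_0$ is fixed, $Q^{Cn}=n^{O(n)}$.

\subsection{Alexandrov spaces}
Our references are \cite{BGP} and \cite{AKP}.
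We write $\Sigma_p$ and $T_p$ for the space of directions and the tangent cone at $p$.
The vector $\log_pq\in T_p$ has length $|pq|$ and the direction of a minimal geodesic from $p$ to $q$.
The point of such a geodesic at distance $t|pq|$ from $p$ is denoted by $[p,q]_t$.
Unless otherwise stated, the choice of geodesic is arbitrary.

A set is \textit{$r$-discrete} if its points are at mutual distances $\ge r$.
There is a noncontracting map from $M$ to hyperbolic $n$-space that preserves the distance from a given point $p$.
Hence, for $0<r\le\min\{R,1\}$, an $r$-discrete set $X\subset\bar B(p,R)$ satisfies
\begin{equation}\label{eq:pack}
\#X\le(C\min\{R,1\}/r)^ne^{(n-1)R}.
\end{equation}

\begin{lem}\label{lem:hom}
Let $p,q,y,y'$ be at mutual distances $\le1/Q$, let $0<t\le1$, and put $z=[p,y]_t$ and $z'=[p,y']_t$.
\begin{enumerate}
\item $|zz'|\ge(1-Q^{-2})t|yy'|$.
\item If $t\le1/20$ and $t(|py|^2-|qy|^2)\le|pq|^2/4$, then $|qz|^2-|pz|^2\ge|pq|^2/2$.
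\end{enumerate}
\end{lem}

\begin{proof}
In the hyperbolic plane, the radial dilation from a ball of radius $t/Q$ to the concentric ball of radius $1/Q$ is $t^{-1}Q\sinh(1/Q)$-Lipschitz.
So (1) follows by comparison.

For (2), put $G=2(\cosh\dist_q-\cosh\dist_p)$.
At the points concerned, $G$ is $\dist_q^2-\dist_p^2$ multiplied by a number in $[1,1.1]$.
We may assume $\ell=|py|>0$.
Comparison for the triangle $qpy$ gives
\[G(z)\ge\frac{\sinh((1-t)\ell)}{\sinh\ell}G(p)+\frac{\sinh(t\ell)}{\sinh\ell}G(y)\ge\Bigl(0.9-\frac{1.1}4\Bigr)|pq|^2,\]
and (2) follows.
\end{proof}

\subsection{Semiconcave functions and gradient flows}
See \cite[\S1--2]{Pet}.
A locally Lipschitz function is \textit{$\Lambda$-concave} if its second derivative along unit-speed geodesics is at most $\Lambda$ in the weak sense; if $M$ has boundary, this is required on the double.
Such a function satisfies
\begin{equation}\label{eq:grad}
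f(q)\le f(p)+d_pf(\log_pq)+\tfrac\Lambda2|pq|^2,\qquad d_pf\le\langle\nabla_pf,\,\cdot\,\rangle.
\end{equation}
The function $\dist_y^2$ is $4$-concave on $B(y,1)$.
By the first variation formula,
\begin{equation}\label{eq:hinge}
|qy|^2\le|py|^2-2\langle\log_pq,\log_py\rangle+2|pq|^2
\end{equation}
whenever the geodesic from $p$ to $q$ lies in $B(y,1)$, as it always will below.

If $f$ is Lipschitz and $\Lambda$-concave on $M$, its gradient flow $\Phi^t$ exists for all $t\ge0$ and is $e^{\Lambda t}$-Lipschitz.
Its trajectories have right speed $|\nabla f|$, and $f$ increases along them at the rate $|\nabla f|^2$.
In particular,
\begin{equation}\label{eq:speed}
|\nabla_{\Phi^t(p)}f|\le e^{\Lambda t}|\nabla_pf|.
\end{equation}

\subsection{Extremal subsets}
A closed set $E\subset M$ is \textit{extremal} if $d_p\dist_q\le0$ whenever $q\notin E$ and $p$ is a local minimum point of $\dist_q|_E$.
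A nonempty extremal subset is \textit{primitive} if it has no proper extremal subset with nonempty relative interior.
We use the following facts.
The first two are from \cite{PP}; see also \cite[\S2.2]{F1} and \cite[\S2.2]{F2}.
\begin{itemize}
\item[(E1)] Finite unions and intersections of extremal subsets are extremal.
The tangent cone $T_pE$ is extremal in $T_p$.
If $F\subset E$ are extremal and $T_pF=T_pE$ at some $p\in F$, then $F$ and $E$ coincide near $p$.
\item[(E2)] Every point lies in a smallest extremal subset, and this subset is primitive.
The primitive subsets of dimension $0$ are points.
\item[(E3)] Gradient curves of semiconcave functions starting in $E$ stay in $E$ \cite[\S4.1]{Pet}.
Moreover, $\Phi^t(E)=E$ for the flow of a Lipschitz $\Lambda$-concave function on $M$.
Indeed, for $p\in E$ the interval $\{t\ge0\mid p\in\Phi^t(E)\}$ is closed by compactness, and it has no largest element by \cite[6.1]{F1}.
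\item[(E4)] Let $E$ be primitive of dimension $m\ge1$.
Then $\vol_m$-almost every $p\in E$ is \textit{regular}, that is, $T_pE$ is isometric to $\mathbb R^m$.
For every $\varepsilon>0$, a regular point has a neighborhood in $E$ that is $(1+\varepsilon)$-bi-Lipschitz to an open subset of $\mathbb R^m$ \cite[1.1]{F2}.
\item[(E5)] If $\dim E=m$, then $r^{-m}\vol_m(E\cap\bar B(p,r))$ is bounded for $p\in M$ and $0<r\le1$.
This is \cite[6.5]{F1} after rescaling.
We need it only to know that a certain supremum is finite.
\end{itemize}

\section{Packings and the product inequality}\label{sec:pack}

This section does not involve extremal subsets.
We begin with a substitute for the convex hull.

\begin{dfn}
For a finite set $X\subset M$, let $\hat X$ consist of all points that occur in a sequence $a_0,\dots,a_Q$ with $a_0\in X$ and $a_j=[a_{j-1},p_j]_{1/Q}$ for some $p_j\in X$.
\end{dfn}

Suppose $\diam X\le\rho$.
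Each step multiplies the maximal distance to the points of $X$ by at most $1+1/Q$.
Hence
\begin{equation}\label{eq:hull1}
|ap|\le3\rho\qquad(a\in\hat X,\ p\in X).
\end{equation}
If $\Lambda\ge0$ and $f$ is $\Lambda$-concave within distance $3\rho$ of $X$, then $f(a_j)\ge\min\{f(a_{j-1}),f(p_j)\}-9\Lambda\rho^2/(2Q)$.
Therefore
\begin{equation}\label{eq:hull2}
f\ge\min_Xf-5\Lambda\rho^2\quad\text{on }\hat X.
\end{equation}

The next lemma replaces a set of exponential size by one generated by only $Q$ points.

\begin{lem}\label{lem:gen}
Let $X$ be a nonempty $\delta$-discrete set with $\diam X\le Q^{-2}$ and $\#X\le(3/2)^{Q-1}$.
Then there are $W\subset X$ with $\#W\le Q$ and a $\delta/(24Q)$-discrete set $A\subset\hat W$ with $\#A\ge\#X/2$.
\end{lem}

\begin{proof}
Put $\delta_j=(1-2/Q)^j\delta/(3Q)$, so that $\delta_j\ge\delta/(24Q)$ for $j\le Q$.
We construct $\delta_j$-discrete sets $A_j$, starting with a single point of $X$.

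Suppose $\#A_j<\#X/2$.
Fix a geodesic between each $a\in A_j$ and each $p\in X$.
For fixed $a$, Lemma \ref{lem:hom}(1) shows that a ball of radius $\delta_0$ contains $[a,p]_{1/Q}$ for at most one $p$.
Thus $[a,p]_{1/Q}$ is at distance $\ge\delta_0$ from $A_j$ for more than half of the points $p$.
By averaging, there is one $p$ for which this holds for at least half of the points $a$.
Add these points $[a,p]_{1/Q}=[p,a]_{1-1/Q}$ to $A_j$.
By Lemma \ref{lem:hom}(1) again, the resulting set $A_{j+1}$ is $\delta_{j+1}$-discrete.

Since $\#A_{j+1}\ge\frac32\#A_j$, the construction ends after at most $Q-1$ steps.
Let $W$ consist of the initial point and the chosen points $p$.
\end{proof}

\begin{dfn}
For $0\le l\le Q$, put $\varepsilon_l=Q^{-15}(1-l/(2Q))$.
An \textit{$l$-packing} of $\bar B(x,r)$ is an $\varepsilon_lr$-discrete subset of the largest possible cardinality.
\end{dfn}

\begin{prop}\label{prop:prod}
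Let $L\le Q$.
For $0\le l<L$, let $Y_l$ be an $l$-packing of a ball $\bar B(x_l,r_l)$ and let $X_l$ be a nonempty set.
Assume the following.
\begin{itemize}
\item[(a)] $r_0\le Q^{-2}$, and $r_{l+1}\le r_l/Q$ and $|x_lx_{l+1}|\le Q^{-2}r_l$ for $l<L-1$.
\item[(b)] $X_l$ is a $Q^{-6}r_l$-discrete subset of $\bar B(x_l,Q^{-2}r_l)$.
\item[(c)] For each $l\ge200$, $p\in X_l$, and $a\in\hat X_l$, the inequality
\[|ay|^2\le|py|^2+Q^{-15}r_lr_{l-200}\]
holds for all but at most a fraction $Q^{-2}$ of the points $y\in Y_{l-200}$.
\end{itemize}
Then $\prod_{l<L}\#X_l\le4^LQ^{Cn}$.
\end{prop}

\begin{proof}
By \eqref{eq:pack}, every $X_l$ and $Y_l$ has at most $Q^{Cn}$ points.
It is therefore enough to prove
\begin{equation}\label{eq:gain}
\#Y_l\ge\tfrac14\,\#X_l\cdot\#Y_{l-200}\qquad(200\le l<L),
\end{equation}
since the product of these inequalities telescopes.

Write $r=r_l$, $R=r_{l-200}$, $Y=Y_{l-200}$, and $\sigma=Q^{-15}rR$.
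Note that $r\le Q^{-200}R$.
Lemma \ref{lem:gen} gives $W\subset X_l$ with $\#W\le Q$ and a $\delta$-discrete set $A\subset\hat W$ with $\#A\ge\#X_l/2$, where $\delta=Q^{-7}r/24$.
Fix $p_0\in W$.
By (c), after removing at most a fraction $1/Q$ of $Y$, we have $|py|^2\ge|p_0y|^2-\sigma$ for all $p\in W$.
For the remaining $y$, \eqref{eq:hull2} gives
\[|a'y|^2\ge|p_0y|^2-2\sigma\qquad\text{for all }a'\in A.\]
Applying (c) once more, we find for each $a\in A$ a set $Y(a)\subset Y$ with $\#Y(a)\ge\#Y/2$ such that
\begin{equation}\label{eq:three}
|ay|^2-|a'y|^2\le3\sigma\qquad(y\in Y(a),\ a'\in A).
\end{equation}

Put $t=(1-1/Q)r/R$ and $z(a,y)=[a,y]_t$ for $a\in A$ and $y\in Y(a)$.
By (a), (b), and \eqref{eq:hull1}, we have $|x_la|\le7Q^{-2}r$ and $|ay|\le(1+3Q^{-2})R$.
Hence $z(a,y)\in\bar B(x_l,r)$.
It remains to show that different pairs give points at distance $\ge\varepsilon_lr$.

For $y\ne y'$, Lemma \ref{lem:hom}(1) gives
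\[|z(a,y)z(a,y')|\ge(1-2/Q)\varepsilon_{l-200}r\ge\varepsilon_lr.\]
Now let $a\ne a'$.
Since $3t\sigma\le3Q^{-15}r^2\le\delta^2/4$, we can apply Lemma \ref{lem:hom}(2) by \eqref{eq:three}.
Thus the function $\dist_{a'}^2-\dist_a^2$ is at least $\delta^2/2$ at $z(a,y)$ and at most $-\delta^2/2$ at $z(a',y')$.
It is $8r$-Lipschitz on $\bar B(x_l,r)$, so these points are at distance at least $\delta^2/(8r)\ge Q^{-15}r$.
This proves \eqref{eq:gain}.
\end{proof}

\section{Numbers of primitive extremal subsets}\label{sec:num}

Fix $o\in M$.
Let $\beta$ be a finite Borel measure with support $\bar B(o,1/2)$ and total mass $\|\beta\|$, and let $0\le\lambda\le1/2$.
Put
\[g_{xp}(y):=|py|^2-|xy|^2,\qquad\Psi_{\beta,\lambda}(x,p):=\int\bigl(g_{xp}+\lambda|g_{xp}|\bigr)\,d\beta.\]
The function $s\mapsto s+\lambda|s|$ is increasing, positively homogeneous, and subadditive.
In particular,
\begin{equation}\label{eq:tri}
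\Psi_{\beta,\lambda}(x,q)\le\Psi_{\beta,\lambda}(x,p)+\Psi_{\beta,\lambda}(p,q).
\end{equation}
We write $s_\pm=\max\{\pm s,0\}$.

\begin{dfn}
A point $x\in E\cap B(o,1/8)$ is \textit{$(\beta,\lambda)$-central} in $E$ if $\Psi_{\beta,\lambda}(x,p)\ge0$ for all $p\in E$.
\end{dfn}

\begin{lem}\label{lem:cent}
Let $x$ be $(\beta,\lambda)$-central in an extremal subset $E$, and let $a\in\bar B(x,1/8)$.
\begin{enumerate}
\item $\int|g_{xa}|\,d\beta\le4\int(g_{xa})_-\,d\beta+10\|\beta\||xa|^2$.
\item If $a$ is a nearest point to $x$ in some extremal subset, then $g_{xa}\ge-2|xa|^2$ on $\bar B(o,1/2)$, and $\int|g_{xa}|\,d\beta\le18\|\beta\||xa|^2$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $G=g_{xa}-2|xa|^2$.
The gradient curve $\alpha$ of $f=\frac12\dist_a^2$ starting at $x$ stays in $E$.
By \eqref{eq:grad}, the first variation formula, and \eqref{eq:hinge},
\[\frac{d^+}{dt}\Big|_{t=0}|\alpha(t)y|^2\le-2\langle\nabla_xf,\log_xy\rangle\le-2d_xf(\log_xy)\le-G(y).\]
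Divide $\Psi_{\beta,\lambda}(x,\alpha(t))\ge0$ by $t$ and let $t\to0$.
We get $\int(-G+\lambda|G|)\,d\beta\ge0$.
Thus $\int G_+\,d\beta\le3\int G_-\,d\beta$, which implies (1).

In (2) we may assume $a\ne x$.
Then $d_a\dist_x\le0$, so for each $y$ there is a geodesic with $\langle\log_ax,\log_ay\rangle\ge0$.
By \eqref{eq:hinge}, $|xy|^2\le|ay|^2+2|xa|^2$.
Now apply (1).
\end{proof}

\begin{lem}\label{lem:one}
A $(\beta,\lambda)$-central point $x$ of an extremal subset $E$ lies in at most one primitive extremal subset contained in $E$.
\end{lem}

\begin{proof}
We show that $T_xF=T_xE$ for every extremal $F$ with $x\in F\subset E$.
By (E1), any two such subsets then coincide near $x$.
If both are primitive, both equal their intersection.

Suppose $T_xF\ne T_xE$.
Let $\xi$ be a unit vector of $T_xE$ whose distance $h>0$ from $T_xF$ is maximal.
We claim that
\begin{equation}\label{eq:acute}
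\langle\xi,v\rangle\ge0\quad\text{for all }v\in T_x.
\end{equation}
The function $f=\dist_{T_xF}^2-h^2|\cdot|^2$ is semiconcave on $T_x$, because $|\cdot|^2$ has second derivative $2$ along the geodesics of a cone and of its double.
Its restriction to $T_xE$ is maximal at $\xi$.
Hence $d_\xi f\le0$ by (E1) and (E3).
By the first variation formula, for some point $q\in T_xF$ nearest to $\xi$ and some geodesic to it,
\[0\ge d_\xi f(\log_\xi v)=-2\langle\log_\xi q,\log_\xi v\rangle-2h^2(\langle\xi,v\rangle-1).\]
Since $T_x$ has nonnegative curvature and $d_q\dist_\xi\le0$, comparison at $\xi$ and then at $q$ gives
\[2\langle\log_\xi q,\log_\xi v\rangle\le h^2+|\xi v|^2-|qv|^2\le2h^2.\]
These two inequalities prove \eqref{eq:acute}.

Let $\ell(y)\ge0$ be the maximum of $\langle\xi,\log_xy\rangle$ over the geodesics from $x$ to $y$.
It is positive near an interior point of any short geodesic from $x$ making an acute angle with $\xi$.
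Hence $\int\ell\,d\beta>0$.
Choose $x_j\in E$ converging to $x$ from the direction $\xi$.
By \eqref{eq:hinge} and Fatou's lemma,
\[\limsup_{j\to\infty}\frac{\Psi_{\beta,\lambda}(x,x_j)}{|xx_j|}\le-2(1-\lambda)\int\ell\,d\beta<0.\]
This contradicts centrality.
\end{proof}

\begin{thm}\label{thm:num}
At most $Q^{Cn}$ primitive extremal subsets meet $\bar B(o,Q^{-6})$.
\end{thm}

\begin{proof}
Let $\mathcal F_0$ be a nonempty finite family of such subsets, and put $\lambda_l=l/(2Q)$.
We construct families $\mathcal F_0\supset\mathcal F_1\supset\cdots$, measures $\beta_0\le\beta_1\le\cdots$ with $\|\beta_l\|\le2l+2$, and points $x_l$ that are $(\beta_l,\lambda_l)$-central in $\bigcup\mathcal F_l$.

Let $\beta_0$ be the Dirac measure $\delta_o$ plus a measure of mass $Q^{-12}$ with support $\bar B(o,1/2)$.
Let $x_0$ minimize $\int|xy|^2\,d\beta_0(y)$ over $x\in\bigcup\mathcal F_0$.
Then $|ox_0|\le2Q^{-6}$, and $x_0$ is $(\beta_0,0)$-central.

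\smallskip\noindent\textit{Step 1: the new measure.}
Suppose $l<Q$ and $\#\mathcal F_l\ge2$.
Write $x=x_l$ and put
\[\rho=\rho_l:=\max_{F\in\mathcal F_l}\dist_F(x),\qquad r_l:=Q^3\rho_l.\]
We have $\rho>0$ by Lemma \ref{lem:one}, and $\rho_0\le3Q^{-6}$.
Let $Y_l$ be an $l$-packing of $\bar B(x,r_l)$, let $\omega_l$ be the uniform probability measure on $Y_l$, and set
\[\beta_{l+1}:=\beta_l+\delta_x+Q^{-3}\omega_l,\qquad\Psi:=\Psi_{\beta_{l+1},\lambda_{l+1}}(x,\,\cdot\,).\]
On $Y_l$ we have $g_{xp}\ge-2r_l|xp|$.
Together with the centrality of $x$, this gives
\begin{equation}\label{eq:lower}
\Psi(p)\ge\frac1{2Q}\int|g_{xp}|\,d\beta_l+|xp|^2-2\rho|xp|\qquad\Bigl(p\in\bigcup\mathcal F_l\Bigr).
\end{equation}
If $a$ is a nearest point to $x$ in a member of $\mathcal F_l$, then $|g_{xa}|\le3r_l\rho$ on $Y_l$.
Hence $\Psi(a)\le CQ\rho^2$ by Lemma \ref{lem:cent}(2).
Consequently, $\Psi$ attains its minimum on the union of any nonempty subfamily of $\mathcal F_l$, and by \eqref{eq:lower} each minimum point $p$ satisfies
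\begin{equation}\label{eq:child}
|xp|\le Q\rho,\qquad\int|g_{xp}|\,d\beta_l\le CQ^2\rho^2.
\end{equation}
By \eqref{eq:tri}, $p$ is $(\beta_{l+1},\lambda_{l+1})$-central in that union.

\smallskip\noindent\textit{Step 2: the new family.}
Let $p_1$ minimize $\Psi$ on $\bigcup\mathcal F_l$, and remove all members at distance $\le\rho/Q$ from $p_1$.
Let $p_2$ minimize $\Psi$ on the union of the remaining members, and continue until none remain.
We obtain a $\rho/Q$-discrete set $\{p_1,\dots,p_K\}$ and a partition of $\mathcal F_l$ into $K$ classes.
The point $p_i$ belongs to a member of the $i$-th class, so it is central in the union of that class.
Let $\mathcal F_{l+1}$ be a largest class and $x_{l+1}$ its point.
Then $\rho_{l+1}\le\rho_l/Q$ and $|x_lx_{l+1}|\le Q^{-2}r_l$.
Thus condition (a) of Proposition \ref{prop:prod} holds, and all the points and packings constructed stay in $B(o,1/Q)$.

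If $K\ge8$, put $X_l=\{p_1,\dots,p_K\}$.
Otherwise let $X_l$ consist of $8$ equally spaced points, including the endpoints, on a shortest geodesic from $x$ to a member of $\mathcal F_l$ at distance $\rho$.
In both cases (b) holds, and
\begin{equation}\label{eq:ratio}
\#X_l\ge\max\{8,\ \#\mathcal F_l/\#\mathcal F_{l+1}\}.
\end{equation}

\smallskip\noindent\textit{Step 3: condition} (c).
The function $f(a)=\int\min\{g_{xa},0\}\,d\beta_l$ is $CQ$-concave on $B(o,1/4)$.
It is at least $-CQ^2\rho^2$ on $X_l$.
This follows from \eqref{eq:child} if $K\ge8$, and from Lemma \ref{lem:cent}(2) and concavity otherwise.
By \eqref{eq:hull1} and \eqref{eq:hull2}, every $a\in\hat X_l$ satisfies $|xa|\le7Q\rho$ and $f(a)\ge-CQ^3\rho^2$.
Lemma \ref{lem:cent}(1) now gives $\int|g_{xa}|\,d\beta_l\le CQ^3\rho^2$.
If $l\ge200$, then $\beta_l\ge Q^{-3}\omega_{l-200}$.
Hence, for $p\in X_l$ and $a\in\hat X_l$,
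\[\int|g_{pa}|\,d\omega_{l-200}\le CQ^6\rho^2=Cr_l^2\le CQ^{-200}r_lr_{l-200}.\]
Condition (c) follows from Markov's inequality.

\smallskip\noindent\textit{Step 4: conclusion.}
The construction ends at the first $L$ such that $\#\mathcal F_L=1$ or $L=Q$.
By \eqref{eq:ratio} and Proposition \ref{prop:prod},
\[8^L\le\prod_{l<L}\#X_l\le4^LQ^{Cn}.\]
Thus $2^L\le Q^{Cn}$, so $L<Q$ and $\#\mathcal F_L=1$.
Using \eqref{eq:ratio} again, we obtain $\#\mathcal F_0\le4^LQ^{Cn}\le Q^{3Cn}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
By \eqref{eq:pack}, $B(p,D)$ is covered by at most $Q^{Cn}e^{(n-1)D}$ balls of radius $Q^{-6}$.
Apply Theorem \ref{thm:num} to each.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:orbit}]
The orbit space has nonnegative curvature, and the image in it of the fixed point set of any closed subgroup is extremal \cite[4.2]{PP}.
Suppose that two orbits have the same smallest extremal subset.
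Then an isotropy group of either orbit is conjugate to a subgroup of an isotropy group of the other.
As these are compact Lie groups, they are conjugate.
By (E2), there are therefore no more orbit types than primitive extremal subsets.
Now apply Theorem \ref{thm:main}(1) with $\kappa=0$ and $D\to\infty$.
\end{proof}

\section{Volumes of extremal subsets}\label{sec:vol}

Let $E$ be a primitive extremal subset of dimension $m\ge1$, and let $\mu$ be the restriction of $\vol_m$ to $E$.

Let $p\in E$ be regular.
By the splitting theorem, $T_p=\mathbb R^m\times K_p$, where $K_p$ is a cone and the first factor is $T_pE$.
Since $T_pE$ is extremal, any two vectors of $K_p$ have nonnegative inner product.
Let $u_p(q)$ be the $\mathbb R^m$-component of $\log_pq$.
Then \eqref{eq:hinge} implies
\begin{equation}\label{eq:hinge2}
|qy|^2\le|py|^2-2\langle u_p(q),u_p(y)\rangle+2|pq|^2.
\end{equation}
If $f$ is $2$-concave, then $\nabla_pf\in\mathbb R^m$ by (E3), and \eqref{eq:grad} gives
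\begin{equation}\label{eq:grad2}
f(q)\le f(p)+\langle\nabla_pf,u_p(q)\rangle+|pq|^2.
\end{equation}
The inner products of such gradients are Borel functions of $p$, since they can be computed from limits of distances between gradient curves.
Thus the sets selected below are measurable.

We first show that \eqref{eq:grad2} can almost be reversed on a large part of $E$.
Put
\[\eta:=Q^{-90},\qquad\tau:=Q^{-100}.\]
For $y\in M$ and $0<r\le Q^{-2}$, the function
\[f_{y,r}:=\tfrac12\min\{\dist_y^2,9r^2\}\]
is $2$-concave and $3r$-Lipschitz on $M$.

\begin{dfn}
Let $\Phi^t$ be the gradient flow of $f=f_{y,r}$.
A point $p$ is \textit{steady} for $(y,r)$ if $|\nabla_{\Phi^\tau(p)}f|\ge(1-\eta)|\nabla_pf|$.
\end{dfn}

\begin{lem}\label{lem:steady}
Let $\varphi>0$ be a $\mu$-integrable function such that $\log\varphi$ is $3Q^4/r$-Lipschitz.
The set $Z$ of points that are not steady for $(y,r)$ satisfies
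\[\int_Z\varphi\,d\mu\le10Q^{-6}\int\varphi\,d\mu.\]
\end{lem}

\begin{proof}
Write $\Phi=\Phi^\tau|_E$.
By (E4), the $(1+\varepsilon)$-bi-Lipschitz charts cover an open set $U\subset E$ of full measure.
As $\Phi$ is Lipschitz and maps $E$ onto itself, the image of $U\cap\Phi^{-1}(U)$ has full measure.

In these charts, $\Phi$ is differentiable almost everywhere, with singular values at most $(1+\varepsilon)^2e^{2\tau}$.
At $p\in Z\cap E$, the gradient curve $p_t=\Phi^t(p)$ lies in $E$ and satisfies
\[\lim_{t\to0}\frac{|\Phi(p)\Phi(p_t)|}{|pp_t|}=\frac{|\nabla_{\Phi(p)}f|}{|\nabla_pf|}<1-\eta.\]
So the least singular value there is at most $(1+\varepsilon)^2(1-\eta)$.
Applying the area formula and letting $\varepsilon\to0$, we obtain
\[\int\varphi\,d\mu\le e^{2m\tau}\int(1-\eta1_Z)\,\varphi\circ\Phi\,d\mu\le e^{(2m+9Q^4)\tau}\int(1-\eta1_Z)\,\varphi\,d\mu,\]
where we used $|p\Phi(p)|\le3r\tau$.
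Hence $\eta\int_Z\varphi\,d\mu\le10Q^4\tau\int\varphi\,d\mu$.
\end{proof}

\begin{dfn}
Let $S$ be a nonempty set of regular points of $E$ with $\diam S\le d$, where $d>0$.
A function $h=f_{y,r}/r$ is a \textit{coordinate} for $(S,d)$ if $S\subset B(y,2r)$, $d\le\eta\tau r$, and every point of $S$ is steady for $(y,r)$.
\end{dfn}

A coordinate is $3$-Lipschitz and has $|\nabla h|\le2$ on $S$.
It remains a coordinate when $S$ and $d$ are made smaller.

\begin{lem}\label{lem:lin}
Let $h$ be a coordinate for $(S,d)$.
\begin{enumerate}
\item For $p,q\in S$,
\[|\langle\nabla_ph,u_p(q)\rangle|\le|h(p)-h(q)|+C\sqrt\eta\,\bigl(|u_p(q)|+|u_q(p)|\bigr)+C\eta|pq|^2/d.\]
\item Suppose $\osc_Sh\le\sqrt\eta\,d$.
If $X\subset S$ is finite, $p\in X$, and $a\in\hat X$, then $|\langle\nabla_ph,u_p(a)\rangle|\le C\sqrt\eta\,d$.
\end{enumerate}
\end{lem}

\begin{proof}
We construct a semiconcave function that behaves like $-h$.
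Write $f=f_{y,r}=rh$, fix $p_0\in S$, and put $b=\Phi^\tau(p_0)$.
Let $p\in S$ and $s=|\nabla_pf|\le2r$.
By steadiness and \eqref{eq:speed}, the speed of $\Phi^t(p)$ lies between $(1-2\eta)s$ and $(1+\eta)s$ for $0\le t\le\tau$.
Also $|b\,\Phi^\tau(p)|\le2d\le2\eta\tau r$.
Hence
\[|pb|\le\tau s+C\eta\tau r,\qquad f(b)-f(p)\ge\tau s^2-C\eta\tau r^2.\]
Since $\tau\le\eta$, \eqref{eq:grad2} gives $\langle\nabla_pf,u_p(b)\rangle\ge\tau s^2-C\eta\tau r^2$.
Expanding the square, we find
\[|u_p(b)-\tau\nabla_pf|^2\le C\eta\tau^2r^2.\]

Put $\tilde h=\dist_b^2/(2\tau r)$.
As $1/(\tau r)\le\eta/d$, both $h$ and $\tilde h$ are $2\eta/d$-concave on $B(b,1)$.
For $p\in S$ and $|pa|\le3d$, \eqref{eq:grad2} and \eqref{eq:hinge2} give
\begin{align}
h(a)-h(p)&\le\langle\nabla_ph,u_p(a)\rangle+\eta|pa|^2/d,\label{eq:h}\\
\tilde h(a)-\tilde h(p)&\le-\langle\nabla_ph,u_p(a)\rangle+C\sqrt\eta\,|u_p(a)|+\eta|pa|^2/d.\label{eq:th}
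\end{align}
Adding these inequalities, with $(p,a)$ replaced by $(q,p)$, we get
\begin{equation}\label{eq:sum}
\tilde h(p)-\tilde h(q)\le h(q)-h(p)+C\sqrt\eta\,|u_q(p)|+2\eta|pq|^2/d\qquad(p,q\in S).
\end{equation}
The lower bound on $\langle\nabla_ph,u_p(q)\rangle$ in (1) follows from \eqref{eq:h}, and the upper bound from \eqref{eq:th} and \eqref{eq:sum}.

In (2), \eqref{eq:sum} shows that $\osc_S\tilde h\le C\sqrt\eta\,d$.
By \eqref{eq:hull2}, the left sides of \eqref{eq:h} and \eqref{eq:th} are then at least $-C\sqrt\eta\,d$.
Since $|pa|\le3d$ by \eqref{eq:hull1}, the claim follows.
\end{proof}

We call coordinates $h_1,\dots,h_k$ \textit{independent} at $p$ if each $\nabla_ph_i$ is at distance $\ge Q^{-21}$ from the linear span of the others.
The vectors of the dual basis, taken in the span of these gradients, then have length $\le Q^{21}$.

\begin{lem}\label{lem:full}
Let $S$ be measurable.
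If $(S,d)$ has $m$ coordinates that are independent at every point of $S$, then $\mu(S)\le Q^{Cn}d^m$.
\end{lem}

\begin{proof}
Put $H=(h_1,\dots,h_m)$.
For $p\in S$ and $u\in T_pE$, we have $|u|\le Q^{21}\sum_i|\langle\nabla_ph_i,u\rangle|$.
Apply this to $u_p(q)$ and $u_q(p)$, add, and use Lemma \ref{lem:lin}(1).
The terms with $\sqrt\eta=Q^{-45}$ can be absorbed into the left side, and we obtain
\begin{equation}\label{eq:inv}
|u_p(q)|+|u_q(p)|\le Q^{22}|H(p)-H(q)|+|pq|^2/d\qquad(p,q\in S).
\end{equation}

We first bound the fibers of $H|_S$ by the argument of \cite{DG} and \cite{Per}.
Fix $p_0\in S$ and let $B=\bar B(p_0,d)$.
If $H(p)=H(q)$, then \eqref{eq:inv} and \eqref{eq:hinge2} show that
\[\bigl||py|^2-|qy|^2\bigr|\le6|pq|^2\qquad(y\in B).\]
Let $V_p\subset\bar B(p_0,2d)$ be the compact set of all points $[p,y]_{1/24}$ with $y\in B$.
By Lemma \ref{lem:hom}(2), different points of one fiber have disjoint sets $V_p$.
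By Lemma \ref{lem:hom}(1), $\vol_nV_p\ge48^{-n}\vol_nB$.
The Bishop--Gromov inequality shows that each fiber has at most $C^n$ points.

Since $p\in S$ is regular, $|u_p(q)|/|pq|\to1$ as $q\to p$ in $E$.
So \eqref{eq:inv} gives $|H(p)-H(q)|\ge(Q^{-22}-o(1))|pq|$ as $q\to p$ in $S$.
In a $2$-bi-Lipschitz chart, at every density point of $S$ where $H$ is differentiable, the singular values of $dH$ are therefore at least $Q^{-22}/2$.
Finally, $H(S)$ lies in a cube of side $3d$.
The area formula gives $\mu(S)\le(CQ^{22})^mC^n(3d)^m$.
\end{proof}

We now start from a ball of almost maximal density and pass to smaller scales.
As long as fewer than $m$ coordinates are needed, the density increases, apart from a total loss of $Q^{Cn}$.
This forces the situation of Lemma \ref{lem:full} to occur.

\begin{thm}\label{thm:vol}
For all $x\in M$ and $0<d\le Q^{-6}$, we have $\mu(\bar B(x,d))\le Q^{Cn}d^m$.
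\end{thm}

\begin{proof}
If $N$ is $d$-discrete and $d\le Q^{-6}$, then \eqref{eq:pack} gives
\begin{equation}\label{eq:exp}
\sum_{x\in N}e^{-|px|/(2d)}\le\sum_{j\ge1}(Cj)^ne^{j/4}e^{-(j-1)/2}\le Q^{Cn}\qquad(p\in M).
\end{equation}
By \eqref{eq:exp} and (E5), the number
\[\Theta:=\sup\Bigl\{d^{-m}\int e^{-|xp|/d}\,d\mu(p)\Bigm|x\in M,\ 0<d\le Q^{-6}\Bigr\}\]
is finite.
It is positive, and
\begin{equation}\label{eq:theta}
\mu(\bar B(x,d))\le e\,\Theta d^m\qquad(d\le Q^{-6}).
\end{equation}
We shall prove $\Theta\le Q^{Cn}$.
Choose $o$ and $d_0\le Q^{-6}$ such that the measure $\nu=e^{-\dist_o/d_0}\mu$ has mass at least $\Theta d_0^m/2$.
Put
\[d_l:=Q^{-l}d_0,\qquad r_l:=Q^4d_l.\]

\smallskip\noindent\textit{Step 1: the initial set.}
For $0\le l<Q$, take a maximal $d_l$-discrete set $N_l\subset M$ and the partition of unity
\[\chi_{l,x}(p):=e^{-|px|/d_l}\Big/\sum_{x'\in N_l}e^{-|px'|/d_l}\qquad(x\in N_l).\]
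Each $\log\chi_{l,x}$ is $2/d_l$-Lipschitz.
The denominator is at least $1/e$, so by \eqref{eq:exp} the terms with $|px|>Qd_l$ have sum at most $e^{1-Q/2}Q^{Cn}\le1/2$.

For $x\in N_l$, fix an $l$-packing $Y_{l,x}$ of $\bar B(x,r_l)$.
Let $b_{l,x}(p)$ be the fraction of $y\in Y_{l,x}$ such that $p$ is not steady for $(y,r_l)$.
Apply Lemma \ref{lem:steady} with $\varphi=\chi_{l,x}e^{-\dist_o/d_0}$, average over $y$, and sum over $x$ and $l$.
This gives
\[\int b\,d\nu\le10Q^{-5}\nu(M),\qquad\text{where }b:=\sum_{l<Q}\sum_{x\in N_l}\chi_{l,x}b_{l,x}.\]
Thus the regular points with $b\le Q^{-4}$ carry at least half of $\nu$.
Cover $M$ by balls of radius $d_0/2$ with $d_0/2$-discrete centers.
By \eqref{eq:exp}, one of them contains a measurable set $S_0$ of such points with
\[\diam S_0\le d_0,\qquad\mu(S_0)\ge Q^{-Cn}\Theta d_0^m.\]

\smallskip\noindent\textit{Step 2: the selection procedure.}
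We repeatedly replace a set $S$ by a subset, and modify a list of functions $h_1,\dots,h_k$.
Initially $S=S_0$ and the list is empty.
At the beginning of stage $l$, the following will hold: $\diam S\le d_l$, $k<m$, and each $h_i$ is a coordinate for $(S,d_l)$ with
\begin{equation}\label{eq:osc}
\osc_Sh_i\le Q^{-45}d_l.
\end{equation}
For $0\le l<Q$, stage $l$ has three parts.

(i) \textit{Choose a packing.}
Fix $p_0\in S$.
Since $\chi_{l,x}(p_0)\le e^2\chi_{l,x}$ on $S$,
\[\sum_{x\in N_l}\chi_{l,x}(p_0)\int_Sb_{l,x}\,d\mu\le e^2Q^{-4}\mu(S).\]
Hence some $x_l\in N_l$ satisfies $|p_0x_l|\le Qd_l$ and $\int_Sb_{l,x_l}\,d\mu\le2e^2Q^{-4}\mu(S)$.
Put $Y_l=Y_{l,x_l}$, and keep only the points of $S$ where
\begin{equation}\label{eq:b}
b_{l,x_l}\le Q^{-3}.
\end{equation}
They carry at least half of the measure.
Note that $S\subset\bar B(x_l,2Qd_l)$.

(ii) \textit{Update the list.}
This part is omitted if $l<200$.
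Otherwise put $R=r_{l-200}$ and $h_y=f_{y,R}/R$ for $y\in Y_{l-200}$.
We have $S\subset B(y,2R)$ and $d_l=Q^{-204}R\le\eta\tau R$.
Call $y$ \textit{new} at $p\in S$ if $p$ is steady for $(y,R)$ and $\nabla_ph_y$ is at distance $\ge Q^{-19}$ from the span of $\nabla_ph_1,\dots,\nabla_ph_k$.
Every $p\in S$ is of at least one of the following $k+2$ types:
\begin{itemize}
\item[(D$_i$)] $\nabla_ph_i$ is at distance $<Q^{-21}$ from the span of the other $\nabla_ph_j$;
\item[(A)] at least a fraction $Q^{-3}$ of $Y_{l-200}$ is new at $p$;
\item[(N)] none of the above holds.
\end{itemize}
Keep only the points of a type of largest measure.

For type (D$_i$), delete $h_i$ from the list.
For type (A), averaging gives one $y$ that is new on at least a fraction $Q^{-3}$ of $S$.
Keep that part and add $h_y$ to the list.
Then divide the range of $h_y$ into $3Q^{45}$ equal intervals and keep the heaviest preimage, so that \eqref{eq:osc} holds.
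After a deletion or an addition, repeat (ii).

For type (N), the list is independent on $S$.
If $k=m$, stop the whole procedure.
If $k<m$, go to (iii).

(iii) \textit{Pass to the next scale.}
Let $X_l$ be a maximal $d_{l+1}/2$-discrete subset of $S$.
Keep the heaviest of the sets $S\cap\bar B(p,d_{l+1}/2)$, $p\in X_l$.
Divide the range of each $h_i$ into $Q$ equal intervals, and keep the heaviest of the resulting $Q^k$ pieces.
This retains at least a fraction $1/(Q^{m-1}\#X_l)$ of the measure and establishes the conditions for stage $l+1$.

\smallskip\noindent\textit{Step 3: the number of changes to the list.}
For $p\in S$, consider
\[Q^{20k}\,|\nabla_ph_1\wedge\dots\wedge\nabla_ph_k|,\]
which is $1$ for the empty list.
Each deletion or addition multiplies it by at least $Q$ at every retained point.
In particular it is never zero, so $k\le m$ at all times.
It is at most $(2Q^{20})^m\le Q^{21m}$.
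Hence there are at most $21m$ deletions and additions during the entire procedure.
Each retains at least a fraction $1/(3(m+2)Q^{48})\ge Q^{-50}$ of the measure.

\smallskip\noindent\textit{Step 4: the product inequality.}
Conditions (a) and (b) of Proposition \ref{prop:prod} hold for the completed stages, since the sets $S$ are nested and lie in $\bar B(x_l,2Q^{-3}r_l)$ from stage $l$ on.
To check (c), let $l\ge200$, $p\in X_l$, and $a\in\hat X_l$, and consider the list at the start of (iii).
The point $p$ is of type (N) and satisfies \eqref{eq:b} for stage $l-200$.
So for all but at most a fraction $2Q^{-3}$ of the points $y\in Y_{l-200}$,
\[\nabla_ph_y=\sum_{i=1}^k\alpha_i\nabla_ph_i+w,\qquad|\alpha_i|\le2Q^{21},\quad|w|\le Q^{-19}.\]
By \eqref{eq:osc}, Lemma \ref{lem:lin}(2), and $|pa|\le3d_l$,
\[\langle\nabla_ph_y,u_p(a)\rangle\le CmQ^{-24}d_l+3Q^{-19}d_l\le Q^{-18}d_l.\]
As $p,a\in B(y,3R)$, \eqref{eq:grad2} yields
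\[|ay|^2-|py|^2\le2Q^{-18}d_lR+18d_l^2\le Q^{-15}r_lR.\]
This is (c).

\smallskip\noindent\textit{Step 5: conclusion.}
Let $L\le Q$ be the number of completed stages, and let $S$ be the final set.
Then $\diam S\le d_L$.
In each stage, part (i) and the choice of type (N) together lose at most a factor $2(m+2)$.
By Step 3 and Proposition \ref{prop:prod},
\begin{align*}
\mu(S)&\ge\frac{\mu(S_0)}{Q^{1050m}\,(2(m+2))^{L+1}\,Q^{(m-1)L}\prod_{l<L}\#X_l}\\
&\ge Q^{-Cn}\Bigl(\frac Q{8(m+2)}\Bigr)^L\Theta d_L^m\ \ge\ Q^{-Cn}2^L\Theta d_L^m.
\end{align*}
Comparison with \eqref{eq:theta} gives $2^L\le Q^{Cn}$, and hence $L<Q$.
Thus the procedure stopped during stage $L$ with $m$ independent coordinates.
By Lemma \ref{lem:full}, $\mu(S)\le Q^{Cn}d_L^m$.
Together with the last display, this proves $\Theta\le Q^{Cn}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
Now let $E$ be any $m$-dimensional extremal subset, and put $d=\min\{D,Q^{-6}\}$.
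By \eqref{eq:pack}, $B(p,D)$ is covered by at most $Q^{Cn}e^{(n-1)D}$ balls of radius $d$.
By (E2) and Theorem \ref{thm:num}, the part of $E$ in each ball is covered by at most $Q^{Cn}$ primitive extremal subsets contained in $E$.
Those of dimension less than $m$ are null.
Each of the others has measure at most $Q^{Cn}d^m$ in the ball, by Theorem \ref{thm:vol} if $m\ge1$ and trivially if $m=0$.
Multiplying the three bounds gives the result.
\end{proof}

\end{document}
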